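\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\iv}{^{-1}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\dom}{\operatorname{dom}}

\begin{document}

\title{Divergence of topological full groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and Preliminaries}

Topological full groups are one of the main sources of finitely generated infinite simple groups. They include R. Thompson's group $V$ and many of its relatives, and they produced the first amenable examples \cite{Mat,JM}. They are defined as follows. Let $\Lambda$ be a group of homeomorphisms of the Cantor set $X$ whose action is \emph{minimal}, that is, all orbits are dense. A \emph{chart} is a homeomorphism between two clopen subsets of $X$ which agrees with an element of $\Lambda$ near each point of its domain. We compose maps from right to left, and a product of charts is defined wherever it makes sense (possibly nowhere). The \emph{topological full group} $[[\Lambda]]$ consists of the charts from $X$ onto $X$.

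Let $\sigma_1,\sigma_2,\sigma_3$ be charts with a common domain and pairwise disjoint ranges. The homeomorphism $\sigma_1u\mapsto\sigma_2u\mapsto\sigma_3u\mapsto\sigma_1u$, extended by the identity, is called a \emph{$3$-cycle}. The $3$-cycles generate the \emph{alternating group} $A(\Lambda)$, which lies in the commutator subgroup $[[\Lambda]]'$. An action is \emph{expansive} if the translates of some finite clopen partition separate points. Nekrashevych \cite{Nek} showed that $A(\Lambda)$ is simple, and that it is finitely generated if $\Lambda$ is finitely generated and acts expansively. We call a group $G$ \emph{intermediate} if it is finitely generated and
$$A(\Lambda)\le G\le[[\Lambda]].$$
The classical example is $[[\Lambda]]'$, where $\Lambda\cong\Z$ acts on an infinite minimal subshift. That group is finitely generated and simple by Matui \cite{Mat}, and amenable by Juschenko and Monod \cite{JM}.

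This paper is about the Cayley graphs of such groups. Fix a finite symmetric generating set of an infinite group $G$ and denote the word length by $|g|$. The \emph{divergence} $\Div(n)$ is the least number $\ell$ such that any two elements of length $n$ are joined by a path of length at most $\ell$ with no vertex of length less than $n/4$. Clearly $\Div(n)\ge 2n$. The divergence is \emph{linear} if $\Div(n)=O(n)$. By Dru\c tu, Mozes and Sapir \cite{DMS}, this happens exactly when no asymptotic cone of $G$ has a cut-point. Linear divergence is known, among other cases, for the following finitely generated groups:
\begin{itemize}
\item groups which satisfy a law and are not virtually cyclic, and many lattices of higher rank \cite{DrSa,DMS};
\item the Thompson groups $F$, $T$, $V$ (Golan and Sapir \cite{GS});
\item the braided Thompson group $BV$ (Kodama \cite{K1}) and the groups $F_n$, $T_n$, $V_n$ (Sheng \cite{Sh});
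\item the higher dimensional Thompson groups $nV$ (Kodama \cite{K2}; see also the references there);
\item wreath products and the Houghton groups $H_m$, $m\ge2$ (Issini \cite{Is}).
\end{itemize}

Golan and Sapir asked about four further classes: higher dimensional Thompson groups, braided Thompson groups, the Lodha--Moore group, and the topological full groups of \cite{JM}. We know of no earlier result on the last class. Here we answer the question for it, and we extend the theorem of \cite{GS} to classes of groups defined only by their dynamics. Namely, we prove the following (Theorems \ref{full} and \ref{micro}, Corollary \ref{examples}).
\begin{itemize}
\item \emph{For every infinite minimal subshift over $\Z$, all intermediate groups have linear divergence.} In particular, this holds for the simple amenable groups of Matui and Juschenko--Monod.
\item \emph{For every minimal purely infinite action, all intermediate groups have linear divergence.} Besides $V$ and $nV$, this covers all finitely generated R\"over--Nekrashevych groups and twisted Brin--Thompson groups.
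\item \emph{For an arbitrary minimal action, all intermediate groups satisfy $\Div(n)=O(n^{1+\varepsilon})$ for every $\varepsilon>0$.}
\item \emph{A finitely generated group of homeomorphisms of the line or the circle has linear divergence if every open interval supports a non-trivial element.} This covers $F$, $T$ and the Lodha--Moore group.
\end{itemize}
The linear bound for intermediate groups is proved under either of two conditions. The first one is what we mean by a purely infinite action.
\begin{itemize}
\item[(P)] Every non-empty clopen set contains the range of a chart with domain $X$.
\item[(Z)] There are a non-empty clopen set $U$, twelve charts with domain $U$ and pairwise disjoint ranges, and a group $\Gamma$ of charts from $U$ onto $U$, such that: $\Gamma$ acts expansively on $U$; every chart with domain and range in $U$ agrees locally with elements of $\Gamma$; and $\Gamma$ has a central element $z$ of infinite order.
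\end{itemize}
For a subshift over $\Z$, condition (Z) holds with $z$ the first return map to a small clopen set.

The proofs in \cite{GS,K2} estimate word length by means of tree diagrams. No such tool is available in our generality. We keep the main idea of \cite{GS}, which is to get around a ball using long elements with disjoint supports, and turn it into a criterion (Proposition \ref{crit}). It suffices to find, for each $x$, an element $b$ of length comparable to $|x|$ such that the supports of $b$ and $xbx\iv$ each miss one of finitely many fixed open sets.

In a full group we take for $b$ a $3$-cycle on a set so small that its points are not separated while the letters of $x$ are applied. Such a set is defined by about $n=|x|$ conditions. The usual way to combine two conditions is to take a commutator, as in \cite{Mat,Nek}. Its use for length estimates goes back to Barrington \cite{Bar} (see also \cite{CS}), and it gives a word of length $O(n^2)$. With more disjoint copies of a clopen set as work space we get $O(n^{1+\varepsilon})$; this trade of width for length is Cleve's idea \cite{Cl}. To get $O(n)$ for a subshift, we push a point forward along its orbit as soon as it violates a condition. At the end, a sparse set of markers detects whether the point was pushed. The markers are built in the same way, and each step of that recursion multiplies their spacing by $5$ while using the previous markers only $4$ times.

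We were not able to remove the $\varepsilon$ for arbitrary minimal actions. In particular, we do not know whether $A(\Z^d)$ has linear divergence for every minimal subshift over $\Z^d$, $d\ge2$, although this is so for Toeplitz subshifts.

\section{The proof}

We begin with an arbitrary finitely generated group $G$, with the metric $d(g,h)=|g\iv h|$. Two subgroups are \emph{independent} if they commute elementwise and intersect trivially.

Fix numbers $1\le n\le L$. A \emph{link} is a path of length at most $3L$ in the Cayley graph all of whose vertices have length at least $n/4$. We write $g\sim h$ if $g$ and $h$ are joined by a chain of links whose number is bounded by an absolute constant. Transitivity of $\sim$ will be used only a bounded number of times.

\begin{Lemma}\label{alt}
Let $n\le|a|\le3L$ and $|b|\ge n$. Then at least one of the following holds.
\begin{enumerate}
\item[(1)] $b\sim ba$.
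\item[(2)] $b\iv\sim a$ and $|ba|<|a|-n/2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $p$ be a geodesic from $1$ to $a$. If the translate $bp$ is a link, then (1) holds. Otherwise $p$ has a vertex $v$ with $d(b\iv,v)=|bv|<n/4$, and so $|v|>3n/4$. Go from $b\iv$ to $v$ along a geodesic and continue along $p$ to $a$. All vertices of this path have length greater than $3n/4$. Its length is less than $n/4+|a|-3n/4$. Since $d(b\iv,a)=|ba|$, we get (2).
\end{proof}

\begin{Lemma}\label{comm}
Let $n\le|b|\le L$.
\begin{enumerate}
\item[(1)] If $a$ commutes with $b$ and $n\le|a|\le L$, then $a^{\pm1}\sim b^{\pm1}$ for some choice of the two signs.
\item[(2)] If $\langle b\rangle$ is independent of an infinite subgroup $K$ generated by elements of length at most $L$, then $b\sim b\iv$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) By Lemma \ref{alt}, either $b\iv\sim a$, or $a\iv\sim b$, or $b\sim ba=ab\sim a$.

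(2) For $g\in K$ let $\nu(g)$ be the least length of an element of $g\langle b\rangle$. These cosets are pairwise distinct, so $\nu$ is unbounded. We have $\nu(1)=0$, and $\nu(gs)\le\nu(g)+|s|$ for $s\in K$ because $s$ commutes with $b$. Hence $2L\le\nu(g)\le3L$ for some $g\in K$. Let $a$ be a shortest element of $g\langle b\rangle$. Then $a$ commutes with $b$, and $|b^ea|\ge|a|$ for $e=\pm1$. By Lemma \ref{alt}, $b^e\sim b^ea=ab^e$. A geodesic from $ab^e$ to $a$ is a link, since $|a|-|b|\ge L$. Thus $b\sim a\sim b\iv$.
\end{proof}

\begin{Proposition}\label{crit}
Let $K_1,\dots,K_m$, $m\ge2$, be pairwise independent infinite finitely generated subgroups of $G$. Call $g\in G$ \emph{local} if $\langle g\rangle$ is independent of some $K_i$. Let $f$ be a function with the following property: whenever $n\ge1$ and $|x|\le n$, there is $b\in G$ such that
$$3n\le|b|\le f(n)$$
and both $b$ and $xbx\iv$ are local. Then $\Div(n)=O(f(12n))$.
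\end{Proposition}

\begin{proof}
Let $n$ be so large that every $K_i$ is generated by elements of length at most $n$. Put $L=f(12n)+24n$. Since $f(12n)\ge36n$, we have $L\le2f(12n)$. Choose $k_i\in K_i$ with $n\le|k_i|\le2n$. It suffices to prove that $x\sim k_1$ whenever $|x|=n$. We do it in three steps.

\medskip
\emph{Step 1. If $g$ is local and $n\le|g|\le L$, then $g\sim k_1$.}

By Lemma \ref{comm}(2), $g\sim g\iv$. The elements $k_i$ are local, so also $k_i\sim k_i\iv$. The element $g$ commutes with some $k_i$, which commutes with $k_1$. It remains to apply Lemma \ref{comm}(1) twice.

\medskip
\emph{Step 2. If $n\le|y|\le12n$, then $y\sim k_1$ or $y\iv\sim k_1$.}

Choose $b$ with $36n\le|b|\le f(12n)$ such that $b$ and $yby\iv$ are local. Step 1 applies to both. By Lemma \ref{alt}, either $y\iv\sim b\sim k_1$ or $y\sim yb$. In the second case note that $|yb|\ge24n$, so a geodesic from $yb$ to $yby\iv$ is a link. Hence $y\sim yby\iv\sim k_1$.

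\medskip
\emph{Step 3. If $|x|=n$, then $x\sim k_1$.}

Call a pair of independent infinite subgroups \emph{admissible} if each of them is generated by elements of length at most $10n$. Let $\mathcal A$ be the set of elements of length at most $10n$ which belong to a member of an admissible pair. This set is finite. It contains an element of $K_1$ of length greater than $9n$.

We claim that $|xsx\iv|>9n$ for some $s\in\mathcal A$. If not, conjugation by $x$ takes admissible pairs to admissible pairs. It then maps $\mathcal A$ injectively into the proper subset $\{s\in\mathcal A:|s|\le9n\}$, which is impossible.

Fix such an $s$, say $s\in H$ with $(H,K)$ admissible, and let $y=xsx\iv$. Then $9n<|y|\le12n$ and $7n<|s|\le10n$. The group $\langle y\rangle$ is independent of $xKx\iv$, which is generated by elements of length at most $12n$. By Lemma \ref{comm}(2) and Step 2,
$$y\sim y\iv\sim k_1.$$
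Now apply Lemma \ref{alt} with $b=x$, first to $a=s$ and then to $a=(xs)\iv$. If its second alternative held both times, we would get
$$|y|=|x(xs)\iv|<|xs|-n/2<|s|-n\le9n,$$
a contradiction. Hence $x\sim xs$ or $x\sim y\iv$. Since a geodesic from $xs$ to $y$ is a link, in both cases $x\sim k_1$.
\end{proof}

From now until the end of the proof of Theorem \ref{full}, $G$ is an intermediate group of a minimal action of $\Lambda$ on $X$. All $\Lambda$-orbits are infinite. Near each point $y$ of its domain, a chart $\alpha$ agrees with a product of two $3$-cycles: move a neighborhood of $y$ to a neighborhood of a point of the orbit different from $y$ and $\alpha y$, and from there to its image under $\alpha$. So $G$ and $\Lambda$ have the same orbits. Also, by compactness, every chart moves points a bounded distance in the metric
$$\rho(y,y')=\min\{|g|:g\in G,\ gy=y'\}$$
on the orbits.

Let $\sigma_1,\dots,\sigma_k$, $k\ge12$, be charts with a common non-empty domain $U$ and pairwise disjoint ranges. Such charts exist for every $k$. We call $\sigma_i(U)$ the \emph{lane} number $i$, and write $(i,u)$ for $\sigma_i(u)$. A \emph{chart in $U$} is a chart with domain and range contained in $U$. For a chart $\alpha$ in $U$ and distinct $i,j,l$, let $c_{ijl}(\alpha)\in G$ be the $3$-cycle
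$$(i,u)\mapsto(j,\alpha u)\mapsto(l,\alpha u)\mapsto(i,u),\qquad u\in\dom\alpha.$$
Put $\|\alpha\|=\max_{i,j,l}|c_{ijl}(\alpha)|$. In this notation a clopen set $M\subseteq U$ stands for its identity map.

The letter $C$ denotes constants, not always the same. They may depend on the group, the lanes and other fixed finite data, but not on the lengths of the products considered. The elements $c_{ijl}(U)$ generate the finite group of even permutations of the lanes, which is $3$-transitive. Conjugating by its elements, we see that $\|\alpha\|\le|c_{ijl}(\alpha)|+C$ for every triple $i,j,l$.

\begin{Lemma}\label{extract}
Let $p\in G$ fix the last four lanes pointwise, and let $M\subseteq U$ be clopen. Let $\alpha$ be the chart in $U$ such that $\alpha u=v$ if and only if $u,v\in M$ and $p(1,u)=(1,v)$. Then
$$\|\alpha\|\le4|p|+4\|M\|+C,$$
where $C$ does not depend on $p$ or $M$.
\end{Lemma}

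\begin{proof}
Let $i,i',j,j'$ be the last four lanes. Put $g=p\,c_{1ii'}(M)\,p\iv$ and $h=c_{1jj'}(M)$. The non-trivial cycles of $g$ and $h$ are, respectively,
$$\bigl(p(1,u),(i,u),(i',u)\bigr),\ u\in M,\qquad\text{and}\qquad\bigl((1,v),(j,v),(j',v)\bigr),\ v\in M.$$
The point $p(1,u)$ is not in the last four lanes. So these two cycles meet if and only if $v=\alpha u$, and then they meet only in $(1,v)$. In particular, each cycle meets at most one other. The commutator $ghg\iv h\iv$ is trivial on a cycle that meets no other. On a pair of meeting cycles it is $(i,u)\mapsto(j,v)\mapsto(1,v)\mapsto(i,u)$. Hence $ghg\iv h\iv=c_{ij1}(\alpha)$, and the estimate follows.
\end{proof}

We use Lemma \ref{extract} to estimate $\|\alpha\|$ for a long product $\alpha$. The first estimate needs no assumption on the action.

\begin{Lemma}\label{general}
Let $r\ge2$ and $k\ge r+6$, and let $E$ be a finite set of charts in $U$. Then $\|\alpha\|\le Cn^{1+\log_r4}$ for every product $\alpha$ of at most $n$ elements of $E$.
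\end{Lemma}

\begin{proof}
Let $\alpha=\alpha_r\cdots\alpha_1$, where the $\alpha_t$ are arbitrary charts in $U$. Consider
$$p=c_{r+1,1,r+2}(U)\;c_{r,r+1,r+2}(\alpha_r)\cdots c_{2,3,r+2}(\alpha_2)\,c_{1,2,r+2}(\alpha_1).$$
If $u\in\dom\alpha$, then $(1,u)$ passes through lanes $2,\dots,r+1$ and ends at $(1,\alpha u)$. Otherwise it gets stuck in some lane $t\le r$, and the leftmost factor leaves it outside lane $1$. Lemma \ref{extract} with $M=U$ gives
$$\|\alpha_r\cdots\alpha_1\|\le4(\|\alpha_1\|+\dots+\|\alpha_r\|)+C.$$
We may assume that $E$ contains the identity of $U$. Let $\kappa_j$ be the maximum of $\|\alpha\|$ over the products of $r^j$ elements of $E$. Then $\kappa_{j+1}\le4r\kappa_j+C$, so $\kappa_j\le C(4r)^j$. Now take $j$ with $n\le r^j<rn$.
\end{proof}

Under condition (P), a single lane has room for all the points that get stuck.

\begin{Lemma}\label{pi}
Assume (P), and let $E$ be a finite set of charts in $U$. Then $\|\alpha\|\le Cn$ for every product $\alpha$ of at most $n$ elements of $E$.
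\end{Lemma}

\begin{proof}
Choose charts $\theta_1,\theta_2$ in $U$ with domain $U$ and disjoint ranges, and let
$$h=c_{213}(U)\,c_{143}(\theta_2)\,c_{543}(\theta_1)\,c_{453}(U).$$
For every $u\in U$ we have
$$h(2,u)=(1,u),\qquad h(1,u)=(4,\theta_2u),\qquad h(4,u)=(4,\theta_1u).$$
Let $\alpha=\alpha_n\cdots\alpha_1$ with $\alpha_t\in E$, and put $q_t=h\,c_{123}(\alpha_t)$. If $u\in\dom\alpha_t$, then $q_t(1,u)=(1,\alpha_tu)$. The element $q_t$ maps the rest of lane $1$, and all of lane $4$, into lane $4$. So Lemma \ref{extract}, with $p=q_n\cdots q_1$ and $M=U$, gives $\|\alpha\|\le Cn$.
\end{proof}

In the next three lemmas we assume (Z) and use the twelve lanes given by that condition. A set $M\subseteq U$ is \emph{$d$-separated} if $M\cap z^qM=\emptyset$ for $1\le q\le d$.

\begin{Lemma}\label{drift}
Let $E$ be a finite set of restrictions of elements of $\Gamma$ to clopen sets. Let $d\ge1$, let $M\subseteq U$ be clopen and $d$-separated, and let $\alpha$ be a product of at most $d$ elements of $E$. Put $Y=M\cap\dom\alpha$. Then both $\|Y\|$ and $\|\alpha|_Y\|$ are at most
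$$4\|M\|+Cd,$$
where $C$ does not depend on $d$, $M$ or $\alpha$.
\end{Lemma}

\begin{proof}
For $\gamma\in\Gamma$ and $i=1,2,3$ let $m_i(\gamma)=c_{i45}(U)\iv c_{i45}(\gamma)$. This element acts as $\gamma$ on lane $i$, as $\gamma\iv$ on lane $5$, and trivially elsewhere. Write $\alpha=\alpha_e\cdots\alpha_1$ with $e\le d$, where $\alpha_t\in E$ is the restriction of $\gamma_t\in\Gamma$ to $A_t$. The $\gamma_t$ can be taken from a fixed finite set. Put $\gamma=\gamma_e\cdots\gamma_1$ and
$$q_t=m_1(\gamma_t)\,m_2(z\gamma_t)\,m_3(z\gamma_t)\,c_{123}(U\setminus A_t).$$
The elements $q_t$ have bounded length and preserve the union of the first three lanes.

Follow a point $(1,u)$ under $q_1,\dots,q_e$. Since $z$ is central, it arrives at a point $(i,\gamma z^Du)$ with $i\in\{1,2,3\}$. Here $D\le d$ is the number of steps which end with the point in lane $2$ or $3$. Thus $D=0$ if and only if the point never leaves lane $1$, that is, if and only if $u\in\dom\alpha$. Let
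$$p=m_1(\gamma_1\iv)\cdots m_1(\gamma_e\iv)\,q_e\cdots q_1,$$
so that $|p|\le Cd$. If $u\in\dom\alpha$, then $p$ fixes $(1,u)$. Otherwise $p(1,u)$ is either outside lane $1$ or equal to $(1,z^Du)$ with $1\le D\le d$. In the last case $u$ and $z^Du$ cannot both belong to $M$. So the chart which Lemma \ref{extract} associates with $p$ and $M$ is the identity of $Y$. This gives the bound on $\|Y\|$.

A product of $2e$ elements $m_2(\gamma_t)$, $m_3(\gamma_t)$ acts trivially on lane $1$ and as $\gamma$ on lanes $2$ and $3$. It conjugates $c_{123}(Y)$ to $c_{123}(\alpha|_Y)$, which gives the second bound.
\end{proof}

To use Lemma \ref{drift} we need non-empty $d$-separated sets $M$ with $\|M\|=O(d)$. Fix a finite clopen partition $\mathcal P$ of $U$ whose $\Gamma$-translates separate points. For a word $w=P_0\dots P_{\ell-1}$ in the alphabet $\mathcal P$ let
$$[w]=\{u\in U:z^iu\in P_i\text{ for }0\le i<\ell\}.$$
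A word has \emph{period} $q\ge1$ if any two of its letters at distance $q$ are equal. We call $w$ \emph{$d$-aperiodic} if it has length $2d$ and no period $q\le d$. In that case $[w]$ is $d$-separated, since $u,z^qu\in[w]$ would imply that $w$ has period $q$.

\begin{Lemma}\label{words}
The following assertions hold for every $d\ge1$.
\begin{enumerate}
\item[(1)] A word of length at least $2d$ (possibly bi-infinite) with no period $q\le d$ has a $d$-aperiodic subword.
\item[(2)] There is a $d$-aperiodic word $w$ with $[w]\ne\emptyset$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) By the theorem of Fine and Wilf \cite{FW}, a word of length at least $q+q'-1$ with periods $q$ and $q'$ has period $\gcd(q,q')$. Suppose that there is no $d$-aperiodic subword. Let $q,q'\le d$ be the least periods of two consecutive subwords of length $2d$. Their overlap has length $2d-1$, so it has period $\gcd(q,q')$. The overlap contains a full period of each of the two subwords, so both have period $\gcd(q,q')$. Hence $q=q'$. Thus all subwords of length $2d$ have a common period $q\le d$, and it is a period of the whole word.

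(2) Suppose not. By (1), the bi-infinite word recording the members of $\mathcal P$ visited by any $z$-orbit has a period at most $d$. Hence $z^{d!}$ preserves every member of $\mathcal P$. Being central, it also preserves their $\Gamma$-translates. So $z^{d!}=1$, a contradiction.
\end{proof}

\begin{Lemma}\label{markers}
There is a constant $C$ such that $\|[w]\|\le C\,5^j$ for every $j\ge0$ and every $5^j$-aperiodic word $w$.
\end{Lemma}

\begin{proof}
Let $\kappa_j$ be the maximum of $\|[w]\|$ over the $5^j$-aperiodic words. Put $d=5^j$ and let $w$ be $5d$-aperiodic, so that it has length $10d$. By Lemma \ref{words}(1), it has a $d$-aperiodic subword $v$, starting at some position $e<10d$. The set $M=z^{-e}[v]$ is $d$-separated and contains $[w]$. The element $(m_1(z)m_2(z)m_3(z))^{-e}$ conjugates $c_{123}([v])$ to $c_{123}(M)$. Hence $\|M\|\le\kappa_j+Cd$.

Cut $w$ into words $w_1,\dots,w_d$ of length $10$, and let $\alpha_t$ be the restriction of $z^{10}$ to $[w_t]$. These charts belong to a finite set which does not depend on $j$, and $\dom(\alpha_d\cdots\alpha_1)=[w]$. Lemma \ref{drift} gives $\|[w]\|\le4\|M\|+Cd$. Therefore
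$$\kappa_{j+1}\le4\kappa_j+C\,5^j$$
with $C$ independent of $j$. By induction, $\kappa_j\le\max(\kappa_0,C)\,5^j$.
\end{proof}

We collect the three estimates in one statement.

\begin{Proposition}\label{short}
Let $\lambda>1$, or let $\lambda=1$ and assume (P) or (Z). Then one can choose $k\ge12$ lanes so that for every finite set $E$ of charts in $U$ there is a constant $C$ with the following property. For every $n\ge1$ there is a point $u_0\in U$ such that every product of at most $n$ elements of $E$ which is defined at $u_0$ has a restriction $\alpha'$ to a clopen neighborhood of $u_0$ with $\|\alpha'\|\le Cn^\lambda$.
\end{Proposition}

\begin{proof}
If $\lambda>1$, use Lemma \ref{general} with $\log_r4\le\lambda-1$. Under (P) use Lemma \ref{pi}. In these two cases any $u_0$ will do.

Assume (Z). By compactness, every element of $E$ splits into finitely many pieces which are restrictions of elements of $\Gamma$ to clopen sets. A product defined at a given point restricts to a product of such pieces which is still defined at that point. So we may assume that $E$ is as in Lemma \ref{drift}. Take $d=5^j$ with $n\le d<5n$. By Lemmas \ref{words}(2) and \ref{markers}, there is a non-empty $d$-separated clopen set $M$ with $\|M\|\le Cd$. Choose $u_0\in M$ and apply Lemma \ref{drift}.
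\end{proof}

\begin{Theorem}\label{full}
Let $\Lambda$ act minimally on the Cantor set, and let $G$ be a finitely generated group with $A(\Lambda)\le G\le[[\Lambda]]$. Then $\Div(n)=O(n^{1+\varepsilon})$ for every $\varepsilon>0$. If the action satisfies (P) or (Z), then $G$ has linear divergence.
\end{Theorem}

\begin{proof}
Take $\lambda$ and the lanes as in Proposition \ref{short}. We verify the hypothesis of Proposition \ref{crit} with $f(n)=Cn^\lambda$.

By minimality and compactness, $X$ has a finite partition into clopen \emph{cells} $Q$, each of which is the domain of a chart $\tau_Q$ with range in $U$. We may assume that every cell meets at most one lane. Let $E$ consist of the identity of $U$, the charts $\tau_Q\sigma_i$ and $\tau_{Q'}s\tau_Q\iv$, and their inverses. Here $Q,Q'$ run over the cells, $i$ over the lanes, and $s$ over the generators of $G$.

Let $g=s_\ell\cdots s_1$ be a shortest word for $g\in G$, and let $(i,u)$ be a point of a lane. Let $Q_t$ be the cell containing $s_t\cdots s_1(i,u)$, and put
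$$\beta(g,i,u)=(\tau_{Q_\ell}s_\ell\tau_{Q_{\ell-1}}\iv)\cdots(\tau_{Q_1}s_1\tau_{Q_0}\iv)(\tau_{Q_0}\sigma_i).$$
This is a product of $|g|+1$ elements of $E$. It is defined at $u$, and it is a restriction of $\tau_{Q_\ell}g\sigma_i$. In particular,
\begin{equation}\label{cell}
g\sigma_i(\dom\beta(g,i,u))\ \text{ is contained in one cell.}
\end{equation}

For $j=1,2,3,4$ let $K_j$ be generated by the elements $c_{3j-2,3j-1,3j}(\alpha)$, $\alpha\in E$. These groups are supported on disjoint triples of lanes, so they are pairwise independent. The $K_j$-orbit of $(3j-2,u)$ contains $(3j-2,\alpha u)$ for every product $\alpha$ of elements of $E$ defined at $u$. The products $\beta(g,1,u)$ take infinitely many values at $u$, because the $G$-orbit of $(1,u)$ is infinite and there are finitely many cells. Hence $K_j$ is infinite. Note that an element whose support meets at most three lanes is local, since it fixes pointwise the lanes of some $K_j$.

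Let $C_0$ be an integer such that $\rho(y,\sigma_2\tau_Qy)\le C_0$ for all cells $Q$ and all $y\in Q$. Let $|x|\le n$ and put $N=3n+C_0$. Let $u_0$ be the point given by Proposition \ref{short} for products of at most $N+1+6(n+1)$ factors. The orbit of $y_0=(1,u_0)$ is infinite, so there is $g\in G$ with
$$|g|=\rho(y_0,gy_0)=N.$$
Put $\beta_0=\beta(g,1,u_0)$ and $v_0=\beta_0u_0$, and let
$$\beta_1=\beta(x,1,u_0),\qquad\beta_2=\beta(x,2,v_0),\qquad\beta_3=\beta(x,3,v_0).$$
The product
$$\alpha=(\beta_3\iv\beta_3)(\beta_2\iv\beta_2)\,\beta_0\,(\beta_1\iv\beta_1)$$
maps $u_0$ to $v_0$. Let $\alpha'$ be its restriction from Proposition \ref{short}, and let $b=c_{123}(\alpha')$. Then $|b|\le Cn^\lambda$. The point $by_0=(2,v_0)$ is at distance at most $C_0$ from $gy_0$, so
$$|b|\ge\rho(y_0,by_0)\ge N-C_0=3n.$$

The support of $b$ lies in three lanes, so $b$ is local. The domain of $\alpha'$ lies in $\dom\beta_1$, and its range lies in $\dom\beta_2\cap\dom\beta_3$. Hence the support of $b$ is contained in the union of the sets $\sigma_i(\dom\beta_i)$, $i=1,2,3$. By \eqref{cell}, the support of $xbx\iv$ is contained in three cells. So $xbx\iv$ is local as well.
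\end{proof}

The groups $F$ and $T$ are not intermediate groups, but for them Proposition \ref{crit} is easier to apply. An action is \emph{topologically $m$-transitive} if for all non-empty open sets $A_1,\dots,A_m$, $B_1,\dots,B_m$ there is an element $x$ with $xA_i\cap B_i\ne\emptyset$ for all $i$. The failure of this property is used in a similar way in \cite[Lemma 2.32]{Ry} to obtain mixed identities.

\begin{Theorem}\label{micro}
Let $G$ be a finitely generated group of homeomorphisms of a Hausdorff space. Assume that every non-empty open set supports an infinite finitely generated subgroup. If for some $m$ the action is not topologically $m$-transitive, then $G$ has linear divergence.
\end{Theorem}

\begin{proof}
Take non-empty open sets $A_i,B_i$, $1\le i\le m$, such that for every $x\in G$ there is $i$ with $xA_i\cap B_i=\emptyset$. All non-empty open sets are infinite, so after shrinking we may assume that these $2m$ sets are pairwise disjoint. Choose an infinite finitely generated subgroup supported in each of them. These $2m$ subgroups are pairwise independent. Let $C$ bound the lengths of their generators.

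Given $x$ with $|x|\le n$, take $i$ as above. The subgroup supported in $A_i$ contains an element $b$ with $3n\le|b|\le3n+C$. Both $b$ and $xbx\iv$ fix $B_i$ pointwise, so they are local. Proposition \ref{crit} applies with $f(n)=3n+C$.
\end{proof}

\begin{Corollary}\label{examples}
The following groups have linear divergence, and hence have no cut-points in their asymptotic cones.
\begin{enumerate}
\item[(1)] The commutator subgroup of the topological full group of an infinite minimal subshift over $\Z$, and every finitely generated subgroup of the full group which contains it.
\item[(2)] The intermediate groups of infinite Toeplitz subshifts over $\Z^d$.
\item[(3)] Every finitely generated group between $I'$ and $I$, where $I$ is the group of interval exchanges of $[0,1)$ with breakpoints and translations in a given finitely generated dense subgroup $\Delta$ of $\R$ containing $\Z$.
\item[(4)] The Higman--Thompson groups, the groups $nV$, the twisted Brin--Thompson groups, the R\"over--Nekrashevych groups, and their commutator subgroups, whenever they are finitely generated.
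\item[(5)] Finitely generated groups of homeomorphisms of the line or the circle in which every open interval supports a non-trivial element; for example, $F$, $T$ and the Lodha--Moore group.
\item[(6)] Finitely generated weakly branch groups in which no rigid vertex stabilizer is locally finite.
\end{enumerate}
\end{Corollary}

\begin{proof}
In (1)--(3) we check condition (Z).

(1) Let $\varphi$ be the shift. Choose a non-empty clopen set $U$ such that $U,\varphi U,\dots,\varphi^{11}U$ are disjoint. Let $z$ be the first return map to $U$ and let $\Gamma=\langle z\rangle$. Return times are bounded and locally constant. So $z$ is a chart, and every chart in $U$ is locally a power of $z$. The order of $z$ is infinite since $\varphi$ has no periodic points. Partition $U$ according to the word read from position $0$ until the first return. The $\Gamma$-translates of this partition separate points.

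(2) An infinite Toeplitz subshift factors onto an infinite odometer, hence onto a finite transitive $\Z^d$-set with at least twelve points. Let $U$ be a fiber and let $\Gamma$ be the group induced on $U$ by its stabilizer. The stabilizer has finite index in $\Z^d$. So $\Gamma$ is an infinite finitely generated abelian group acting expansively.

(3) The group $I$ is the full group of $\Delta/\Z$ acting on the circle $\R/\Z$ with the points of $\Delta/\Z$ doubled. Take $\delta\in\Delta$ with $0<\delta<1/12$. Let $U=[0,\delta)$, and let $\Gamma=\Delta/\delta\Z$ act on $U$ by rotations modulo $\delta$. Charts in $U$ are locally translations by elements of $\Delta$, and $\Gamma$ is an infinite finitely generated abelian group. The $\Gamma$-translates of a partition of $U$ into two intervals with endpoints in $\Delta$ separate points.

(4) Each group in these four families is its own topological full group for its standard action on the Cantor set. Prefix replacements give charts which map the whole Cantor set into any given cylinder. So the action is minimal and satisfies (P).

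(5) A non-trivial homeomorphism supported in a small interval has infinite order. Take four disjoint open intervals $J_1,J_2,J_3,J_4$ in this (cyclic) order. No homeomorphism maps four points chosen from $J_1,J_2,J_3,J_4$ into $J_1,J_3,J_2,J_4$, respectively. So Theorem \ref{micro} applies with $m=4$.

(6) The group acts on the boundary of the rooted tree by isometries. So Theorem \ref{micro} applies with $m=2$.
\end{proof}

\end{document}
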